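# Gradings on the classical simple Lie algebras from a single idempotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bahturin–Kochetov classification, up to isomorphism, of abelian group gradings on the simple Lie algebras of types A, B, C and D (except $D_4$). The invariants are dimensions and traces attached to one primitive idempotent. A single argument covers the orthogonal, symplectic and outer type A gradings. Beyond textbook algebra, we quote only the classical description of the automorphisms of these Lie algebras.

## 1. Statement and background

Throughout, $F$ is an algebraically closed field of characteristic not 2, and $G$ is an arbitrary abelian group with identity $e$. Algebras are finite-dimensional, and "grading" means $G$-grading. Isomorphisms of gradings preserve degrees.

We attach to each Lie algebra $L$ an associative algebra with involution $(A,*)$.

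| $L$ | range | $(A,*)$ |
|---|---|---|
| $\mathfrak{so}_n$ | $n\ge5$, $n\ne8$ | $M_n(F)$, orthogonal involution |
| $\mathfrak{sp}_n$ | $n\ge2$ even | $M_n(F)$, symplectic involution |
| $\mathfrak{psl}_n$ | $n\ge3$, except $n=3=\operatorname{char}F$ | $M_n(F)\times M_n(F)^{\rm op}$, exchange of factors |

If $K=\{a\in A:a^*=-a\}$, then $L=[K,K]/([K,K]\cap Z(A))$. The list contains every algebra in the main theorems of Bahturin and Kochetov [BK, Theorems 4.9 and 5.2], and also $\mathfrak{sl}_2=\mathfrak{sp}_2$.

### The invariants

A *multiplicity function* is a nonzero, finitely supported map $\kappa:G\to\mathbb Z_{\ge0}$.

A *linear datum* $(T,\beta,\kappa)$ consists of a finite subgroup $T\le G$, a nondegenerate alternating bicharacter $\beta:T\times T\to F^\times$, and a multiplicity function constant on the cosets of $T$.

A *signed datum* $(\varepsilon,\kappa)$ consists of a map $\varepsilon:G\to\{0,1,-1\}$ and a multiplicity function, subject to three conditions.

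- **(S1)** The support of $\varepsilon$ is a coset $cT$ of a finite subgroup $T$, and $q(t)=\varepsilon(c)\varepsilon(ct)$ is a *regular quadratic form* on $T$. This means that $\beta(s,t)=q(st)q(s)q(t)$ is an alternating bicharacter, and that $e$ is the only $t\in\operatorname{rad}\beta$ with $q(t)=1$.
- **(S2)** $\kappa(g)=\kappa(g')$ whenever $\varepsilon(gg')\ne0$.
- **(S3)** $\kappa(g)$ is even whenever $\varepsilon(g^2)=-1$.

Replacing $c$ by $cs$ multiplies $q$ by $\beta(s,\cdot)$, so neither $\beta$ nor (S1) depends on $c$. Since $t^2\in\operatorname{rad}\beta$ and $q(t^2)=\beta(t,t)=1$, the group $T$ is an elementary 2-group. The radical has order at most 2, because $q$ is a faithful character on it. By (S2), $\kappa$ is constant on the cosets of $T$.

For either kind of datum put $k=\sum_g\kappa(g)/|T|$, and call $k^2|T|$ its *size*. The *shift* by $a\in G$ replaces $\kappa(g)$ by $\kappa(ga)$ and $\varepsilon(g)$ by $\varepsilon(ga^2)$. It does not change $T$ or $\beta$. Write $\Sigma\varepsilon=\sum_g\varepsilon(g)\in\mathbb Z$.

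**Theorem 1.** *The isomorphism classes of gradings on $L$ are in bijection with the following objects.*

1. *For $\mathfrak{so}_n$: signed data of size $n^2$ with $\Sigma\varepsilon>0$, up to shift.*
2. *For $\mathfrak{sp}_n$: signed data of size $n^2$ with $\Sigma\varepsilon<0$, up to shift.*
3. *For $\mathfrak{psl}_n$, the disjoint union of two sets:*
   - *(Type I) linear data of size $n^2$, up to shift and the inversion $(T,\beta,\kappa(g))\mapsto(T,\beta^{-1},\kappa(g^{-1}))$;*
   - *(Type II) signed data of size $2n^2$ with $\Sigma\varepsilon=0$, up to shift.*

The proof is in Sections 2–4, where formulas (2) and (6) give the grading attached to each datum. Section 5 translates Theorem 1 into the parameters of [BK] and recovers their theorems, correcting one slip in the Type I clause.

### Previous proofs

Gradings on these algebras were described in [BShZ, BZ1, BZ2, BKM], building on [BSZ]. The classification up to isomorphism is due to [BK]. That proof passes to matrix algebras using automorphism group schemes and results on Herstein's Lie map problems. It then compares block normal forms of anti-automorphisms, with three subcases in Type II.

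The simplest earlier proof I know is that of Elduque and Kochetov [EK, Chapters 2–3], which incorporates [E], with the improvements in [BKR1, Appendix] and [EKR, Section 3]. It also passes to associative algebras through group schemes. It writes the associative algebra as $\operatorname{End}_D(V)$ for a graded-division algebra $D$. The involution is represented by an involution of $D$ together with a sesquilinear form on $V$ [EK, Theorem 2.57]. This pair is not unique, so a further theorem is needed to decide when two pairs give isomorphic algebras. The recent paper [KY] treats finite cyclic groups, again through group schemes.

### What is new

The classification itself is known. The proof is simpler in two respects.

1. **The involution is recorded by its signs on one corner $pAp^*$.** The resulting function $\varepsilon$ is an invariant up to shift by a one-line computation, and formula (6) rebuilds the involution from the datum. This removes the sesquilinear forms over $D$, their isomorphism theorem, and the comparison of involutions of $D$. Pauli matrices, the auxiliary character of Type II and its subcases are not needed to prove Theorem 1.
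2. **The grading on $A$ is written down directly from the grading on $L$.** One only has to check that a sum is direct. This uses neither group schemes nor the theory of Lie maps, in any characteristic.

Several ingredients are old. Section 3 is a direct proof of the graded Wedderburn theorem and its consequences [BSZ, BK, EK]. The use of $M_n\times M_n^{\rm op}$ for Type II follows [BKR1]. Quadratic forms describe involutions of graded-division algebras in [BK], and quadratic functions on a coset occur for real algebras in [BKR2]. The idea of treating the torsion at the characteristic by derivations appears in [BKM]. The weight argument and the Cayley transform in Section 2 are standard devices.

## 2. From $L$ to $A$

We quote one theorem about ungraded Lie algebras, which the earlier proofs also use. See Steinberg [St], or [J, Chapter IX] in characteristic 0.

> **(Aut)** For $L$ in the table, every automorphism of $L$ is induced by an automorphism of $(A,*)$. Explicitly, it is conjugation by a matrix in $\mathrm O_n$, $\mathrm{Sp}_n$ or $\mathrm{GL}_n$, in the last case possibly composed with $x\mapsto-{}^tx$.

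**Lemma 2.** *Every derivation of $L$ is induced by $\operatorname{ad}a$ for some $a\in K$.*

*Proof.* Realize $K=\mathfrak{so}_n$, $\mathfrak{sp}_n$ or $\mathfrak{gl}_n$ in split form, and identify its diagonal subalgebra with $F^r$. The root decomposition is a $\mathbb Z^r$-grading of $L$, and $d\in F^r$ acts in degree $\mu$ as the scalar $\mu\cdot d$. It suffices to treat a derivation $\partial\neq 0$ that is homogeneous of some degree $\mu$. Then $\mu$ is a difference of two weights of $L$.

Suppose $\mu\ne0$. We claim that $\mu\cdot d\ne0$ for some diagonal $d\in[K,K]$.

- In types B, C, D we have $\sum|\mu_i|\le4$, and $\mu$ is not $\pm3$ times a coordinate vector. So $\mu\neq0$ in $F^r$.
- In type A the claim fails only if all coordinates of $\mu$ are equal in $F$. Up to sign and order, the nonzero coordinates are $(1,-1)$, $(2,-2)$, $(1,1,-1,-1)$ or $(2,-1,-1)$. So failure requires $n=3=\operatorname{char}F$, which is excluded.

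Now $(\mu\cdot d)\partial=[\operatorname{ad}d,\partial]=-\operatorname{ad}(\partial d)$, so $\partial$ is inner.

Suppose $\mu=0$, so that $\partial$ is a scalar on each root space. The simple roots are linearly independent in $F^r$. After subtracting some $\operatorname{ad}d$, we may therefore assume that $\partial x_\alpha=0$ for the simple root vectors $x_\alpha$. Applying $\partial$ to $[[x_\alpha,x_{-\alpha}],x_\alpha]=2x_\alpha$ gives $\partial x_{-\alpha}=0$. The $x_{\pm\alpha}$ generate $L$, so $\partial=0$. ∎

A grading on $(A,*)$ is a grading on $A$ whose components are $*$-stable. The subspaces $[K,K]$ and $Z(A)$ are then graded, so $L$ inherits a grading.

**Proposition 3.** *Every grading on $L$ is induced by a unique grading on $(A,*)$. Hence, by (Aut), the isomorphism classes of gradings on $L$ and on $(A,*)$ correspond bijectively.*

*Proof.* We first extend (Aut). Let $S$ be a finite-dimensional commutative local $F$-algebra with maximal ideal $\mathfrak m$. We claim that every $S$-linear automorphism $\theta$ of $L\otimes S$ is induced by one of $(A\otimes S,*)$.

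By (Aut) we may assume $\theta\equiv\mathrm{id}\pmod{\mathfrak m^j}$ with $j\ge1$. Modulo $\mathfrak m^{j+1}$, the map $\theta-\mathrm{id}$ is a derivation. By Lemma 2 it equals $\operatorname{ad}a$ with $a\in K\otimes\mathfrak m^j$. The element $u=(2+a)(2-a)^{-1}$ satisfies $u^*=u^{-1}$, and conjugation by $u$ agrees with $\theta$ modulo $\mathfrak m^{j+1}$. Dividing $\theta$ by this conjugation increases $j$. Since $\mathfrak m$ is nilpotent, the claim follows.

Now let $L=\bigoplus L_g$. For $x,y\in L$, let $\langle x,y\rangle\in A$ be the commutator of lifts of $x$ and $y$ to $[K,K]$. It does not depend on the lifts. Define $A_g$ as the span of all products
$$\langle x_1,y_1\rangle\cdots\langle x_s,y_s\rangle$$
with homogeneous $x_i,y_i$ of total degree $g$. Clearly $A_gA_{g'}\subseteq A_{gg'}$ and $A_g^*=A_g$.

Also $A=\sum A_g$, because $[K,K]$ is perfect and generates $A$. Generation follows from Burnside's theorem for $\mathfrak{so}_n$ and $\mathfrak{sp}_n$. For $\mathfrak{psl}_n$ it follows from $(E_{ij},-E_{ij})(E_{jl},-E_{jl})=(E_{il},0)$ for distinct $i,j,l$.

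To see that the sum is direct, replace $G$ by the subgroup generated by the support. Write $G=G_0\times P$, where $P$ is the primary component of $G$ at $\operatorname{char}F$, taken to be trivial in characteristic 0. The group algebra $S=FP$ is local, and the characters of $G_0$ separate its points.

For a character $\chi$ of $G_0$, let $\theta$ multiply $L_{gv}\otimes S$ by $\chi(g)v$, where $g\in G_0$ and $v\in P$. An automorphism of $A\otimes S$ inducing $\theta$ multiplies $A_{gv}$ by the same scalar. So a relation $\sum a_{gv}=0$ with $a_{gv}\in A_{gv}$ gives
$$\sum_{g\in G_0}\chi(g)\,a_{gv}=0\qquad\text{for all }\chi\text{ and all }v\in P.$$
The functions $\chi\mapsto\chi(g)$ are linearly independent by Dedekind's lemma. Hence every $a_{gv}$ is zero.

This grading on $(A,*)$ induces the given one, since $L_g=\sum_{ab=g}[L_a,L_b]$. Any other grading inducing it has a degree $g$ component containing $A_g$ for every $g$, so it is the same grading. ∎

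## 3. One idempotent

In this section $A$ is any unital associative algebra that is *graded-simple*, meaning that its only graded ideals are $0$ and $A$. "Primitive idempotent" means a primitive idempotent of $A_e$. For such an idempotent $p$, the algebra $pA_ep$ is local.

**Lemma 4.** *Let $p,r$ be primitive idempotents. Then $pAr\ne0$. Every nonzero homogeneous $x\in pAr$ has a homogeneous inverse $x^{-1}\in rAp$, in the sense that $xx^{-1}=p$ and $x^{-1}x=r$.*

*Proof.* Since $ArA=A$, we have $pAr\ne0$. Since $AxA=A$, we can write $p$ as a sum of terms $axb$ of degree $e$, with $a\in pAp$ and $b\in rAp$ homogeneous. One term is a unit of the local algebra $pA_ep$. Its factor $xb$ is then a unit of the finite-dimensional algebra $pAp$. Put $y=b(xb)^{-1}$, so that $xy=p$. Now $yx$ is a nonzero idempotent in $rA_er$, hence equals $r$. ∎

**The corner.** Fix $p$ and put $D=pAp$. By Lemma 4, $D_e$ is a division algebra, so $D_e=Fp$. It follows that the support $T$ of $D$ is a finite subgroup and that each $D_t$, $t\in T$, is a line $FX_t$. Thus
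$$X_sX_t=\beta(s,t)X_tX_s$$
for an alternating bicharacter $\beta$. The centre of $D$ is spanned by the $X_t$ with $t\in\operatorname{rad}\beta$. Moreover $pAr=Dx$ for any $x$ as in Lemma 4.

The pair $(T,\beta)$ determines $D$. To see this, write $T$ as a direct product of cyclic groups $\langle s_i\rangle$ of orders $n_i$, and rescale so that $X_{s_i}^{n_i}=1$. These relations and the commutation relations present $D$.

Every alternating bicharacter $\beta$ on $T$ occurs. Put $X_sX_t=\sigma(s,t)X_{st}$, where $\sigma$ is the bicharacter with $\sigma(s_i,s_j)=\beta(s_i,s_j)$ for $i>j$ and $\sigma(s_i,s_j)=1$ otherwise. We call this algebra $D(T,\beta)$ and identify $D$ with it.

**The matrix form.** Write $1=p_1+\dots+p_k$ with orthogonal primitive idempotents, and choose $0\ne x_i\in(pAp_i)_{g_i}$. The support of $pAp_i$ is $g_iT$. We call it the *coset of $p_i$*, and $g_i$ can be chosen freely in it. Define
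$$\kappa_p(g)=\dim(pA)_g=\#\{i:g_i\in gT\}.\tag{1}$$
The map $E_{ij}\otimes d\mapsto x_i^{-1}dx_j$ is an isomorphism $M_k(D)\to A$, under which
$$\deg(E_{ij}\otimes X_t)=g_i^{-1}tg_j.\tag{2}$$

**Changing the idempotent.** Let $r$ be another primitive idempotent, and let $0\ne x\in(pAr)_a$. The map $d\mapsto xdx^{-1}$ is a graded isomorphism $rAr\to pAp$, so $T$ and $\beta$ do not change. The bijection $v\mapsto xv$ from $rA$ to $pA$ gives
$$\kappa_r(g)=\kappa_p(ga).\tag{3}$$

**Proposition 5.** *The triple $(T,\beta,\kappa_p)$ defines a bijection from the isomorphism classes of gradings on $M_n(F)$ to the linear data of size $n^2$ up to shift. Passing to the opposite algebra inverts the datum.*

*Proof.* The centre is $F$, so $\beta$ is nondegenerate. By (3), the datum is an invariant up to shift. By (1) and (2) it determines the graded algebra, since multiplying all $g_i$ by one element does not change (2).

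Conversely, take a linear datum and put $D=D(T,\beta)$. The lines $FX_t$ are the joint eigenspaces of the conjugations by the $X_s$. So every nonzero ideal of $D$ contains a unit $X_t$, and $D$ is simple. Hence $M_k(D)\cong M_n(F)$. Grade it by (2), using a list with $\kappa(g)$ terms in each coset $gT$. The idempotent $E_{11}\otimes1$ returns the given datum shifted by $g_1$.

In the opposite algebra, $\beta$ becomes $\beta^{-1}$ and $\kappa_p(g)$ becomes $\dim(Ap)_g=\kappa_p(g^{-1})$. ∎

## 4. The involution

Recall that an algebra with involution over $F$ has no proper nonzero $*$-stable ideals exactly when it is of one of the three kinds in the table, for some $n\geq1$. We call such algebras *$*$-simple*. Their symmetric central elements are scalars.

Let $(A,*)$ be $*$-simple and graded, with $A$ graded-simple. For a primitive idempotent $p$, the space $pAp^*$ is $*$-stable. Its nonzero components are lines, indexed by a coset of $T$. Define
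$$\varepsilon_p(g)=\text{the sign by which $*$ acts on }(pAp^*)_g,$$
with $\varepsilon_p(g)=0$ if this component is zero. For $0\ne x\in(pAr)_a$, the bijection $v\mapsto xvx^*$ from $rAr^*$ to $pAp^*$ commutes with $*$. Therefore
$$\varepsilon_r(g)=\varepsilon_p(ga^2).\tag{4}$$
By (3) and (4), the pair $(\varepsilon_p,\kappa_p)$ is an invariant up to shift.

**Proposition 6.** *The pair $(\varepsilon_p,\kappa_p)$ defines a bijection from the isomorphism classes of such graded algebras with involution to the signed data up to shift.*

*Proof.* Write $\varepsilon=\varepsilon_p$ and $\kappa=\kappa_p$.

**Step 1: condition (S1).** Choose $0\ne w\in(pAp^*)_c$ and put $\delta=\varepsilon(c)$. The formula $d^\dagger=wd^*w^{-1}$ defines a degree-preserving anti-automorphism of $D$, and
$$(dw)^*=\delta\,d^\dagger w.$$
Hence $X_t^\dagger=q(t)X_t$ with $q(t)=\varepsilon(c)\varepsilon(ct)$. Applying $\dagger$ to $X_sX_t$ gives $\beta(s,t)=q(st)q(s)q(t)$.

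If $t\in\operatorname{rad}\beta$, then $z=1\otimes X_t$ spans $Z(A)_t$, so $z^*=\pm z$. The equality $(zw)^*=\delta z^*w$ shows that the sign is $q(t)$. If $q(t)=1$, then $z$ is a scalar, so $t=e$.

**Step 2: conditions (S2) and (S3).** Define a *frame* to be a list $g_1,\dots,g_k$ with $\kappa(g)$ terms in each coset $gT$, together with an involution $i\mapsto i'$ of the indices, such that:

- $\varepsilon(g_ig_{i'})\ne0$ for all $i$;
- $\varepsilon(g_i^2)=1$ if $i=i'$;
- each coset has at most one fixed index.

The involution must match the indices in $gT$ with those in $cg^{-1}T$. These cosets coincide exactly when $\varepsilon(g^2)\ne0$, and then the coset has a fixed index exactly when $\kappa(g)$ is odd. So a frame exists if and only if (S2) and (S3) hold. It is unique up to renumbering and moving each $g_i$ within its coset.

We now find a frame in $A$. By (2), $A_e$ is a product of matrix algebras, one for each coset that occurs, and $*$ permutes these factors.

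- If two factors are swapped, decompose the identity of one into primitive idempotents, and apply $*$ to decompose the other.
- On a stable factor, $*$ is the adjoint for a symmetric or alternating form over $F$. Take the coordinate projections for a basis consisting of hyperbolic pairs and at most one further vector orthogonal to them.

This gives $1=\sum p_i$ with $p_i^*=p_{i'}$ and at most one fixed index in each coset. Choose the $x_i$ and $g_i$ for this decomposition. Then $x_{i'}x_i^*$ is a nonzero element of $pAp^*$ of degree $g_ig_{i'}$, and it is symmetric when $i=i'$. So we have a frame, and $(\varepsilon,\kappa)$ is a signed datum.

**Step 3: the datum determines $(A,*)$.** Write $x_{i'}x_i^*=y_iw$, where $y_i\in D$ has degree $t_i=g_ig_{i'}c^{-1}$. Applying $*$ gives $y_{i'}=\delta y_i^\dagger$. Rescale $x_i$ for each $i\le i'$, using a square root when $i=i'$, so that
$$y_i=X_{t_i},\qquad y_{i'}=\delta y_i^\dagger\qquad(i\le i').\tag{5}$$
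Since $x_i^*=x_{i'}^{-1}y_iw$, we have $(x_i^{-1}dx_j)^*=x_{j'}^{-1}y_j\,wd^*w^{-1}\,y_i^{-1}x_{i'}$. In matrix form,
$$\boxed{(E_{ij}\otimes d)^*=E_{j'i'}\otimes y_j\,d^\dagger\,y_i^{-1}.}\tag{6}$$

Formulas (2), (5) and (6) involve only $\varepsilon$, $c$ and the frame. Every choice of $c$ and of a frame can be realized in $A$, by the uniqueness in Step 2. A shift by $a$ replaces $c$ by $ca^{-2}$ and $g_i$ by $g_ia^{-1}$, which changes none of the formulas. Hence algebras with the same datum up to shift are isomorphic.

**Step 4: every datum occurs.** Given a signed datum, choose $c$ and a frame. Put $\delta=\varepsilon(c)$ and $D=D(T,\beta)$. By (S1), $X_t^\dagger=q(t)X_t$ is an involution of $D$. Define the $y_i$ by (5). This is consistent when $i=i'$, because then $\delta q(t_i)=\varepsilon(g_i^2)=1$.

Grade $A=M_k(D)$ by (2). Formula (6) defines an anti-automorphism. It preserves degrees because $t_i=g_ig_{i'}c^{-1}$. Its square is the identity because $y_{i'}=\delta y_i^\dagger$ for all $i$.

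The ideals of $A$ are the $M_k(J)$ with $J$ an ideal of $D$. A nonzero graded $J$ contains a unit, so $A$ is graded-simple. If $M_k(J)$ is $*$-stable, then $J$ is stable under $\dagger$ and under conjugation by every $X_s$. By regularity of $q$, the joint eigenspaces of these operators are the lines $FX_t$. So $J$ is $0$ or $D$, and $A$ is $*$-simple.

Take $p=E_{11}\otimes1$. The space $pAp^*$ is spanned by the elements $E_{11'}\otimes X_ty_1^{-1}$, of degree $ctg_1^{-2}$. By (6), $*$ multiplies this element by $\delta q(t)=\varepsilon(ct)$. Thus $(\varepsilon_p,\kappa_p)$ is the given datum shifted by $g_1$. ∎

**Proof of Theorem 1.** By Proposition 3 it suffices to classify the gradings on $(A,*)$.

Suppose $A$ is not graded-simple. Then $A=R\times R^{\rm op}$ with $R=M_n(F)$, and both factors are graded. Such a grading is the same thing as a grading on $R$. An automorphism of $(A,*)$ preserves or swaps the factors, so two gradings on $R$ give the same class exactly when they are isomorphic or anti-isomorphic. Proposition 5 now gives Type I.

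All other gradings are classified by Proposition 6, and it remains to read off $(A,*)$ from the datum. Its dimension is the size $k^2|T|$. The involution maps $p_iAp_j$ onto $p_{j'}Ap_{i'}$, so the stable blocks are the $k$ corners $p_iAp_i^*$. By (4),
$$\dim\{a:a^*=a\}-\dim\{a:a^*=-a\}=k\,\Sigma\varepsilon.$$
The left side is $n$, $-n$ or $0$ for the orthogonal, symplectic or exchange involution, respectively. ∎

## 5. Translation into the parameters of Bahturin and Kochetov

We use only definitions from [BK], numbered as in its arXiv text.

### Type I

Their grading $\mathcal A^{(\mathrm I)}(G,T,\beta,\kappa,\gamma)$ is induced by (2). Their tuples $\gamma$ and $\kappa$ list the cosets and their multiplicities, and their relation $\sim$ is the shift. By Theorem 1, two such gradings are isomorphic exactly when $T_1=T_2$ and one of the following holds:

- $\beta_1=\beta_2$ and $(\kappa_1,\gamma_1)\sim(\kappa_2,\gamma_2)$;
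- $\beta_1=\beta_2^{-1}$ and $(\kappa_1,\gamma_1)\sim(\kappa_2,\gamma_2^{-1})$.

The arXiv text of [BK, Theorem 4.9] has $\beta_1=\beta_2$ in both alternatives, but the inverse is necessary. For example, when $G=T=\mathbb Z_3^2$, the map $x\mapsto-{}^tx$ identifies the gradings on $\mathfrak{sl}_3$ given by $\beta$ and by $\beta^{-1}\neq\beta$.

### The other models

The remaining models [BK, Definitions 2.13, 4.4–4.6, 5.1] can be described together. In type A, let $h\in G$ have order 2, and fix a character $\chi$ of $G$ with $\chi(h)=-1$. In types B, C, D, put $h=e$ and $\chi=1$. Bars denote images in $\bar G=G/\langle h\rangle$.

Let $H\ni h$ be a finite elementary 2-subgroup, and let $\beta$ be a nondegenerate alternating bicharacter on $\bar H$. Fix a realization of $D(\bar H,\beta)$ by tensor products of Pauli matrices. Then ${}^tX_s=Q(s)X_s$ for a quadratic form $Q$ with polar form $\beta$.

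Give $R=M_k(D(\bar H,\beta))=M_n(F)$ the $\bar G$-grading (2) for a list $\bar u_1,\dots,\bar u_k$. The distinct terms of the list lie in distinct cosets of $\bar H$. They consist of *singles* $\bar g_1,\dots,\bar g_m$ and of *pairs* $\bar g_j',\bar g_j''$ whose two members have equal multiplicity.

Let $\varphi(X)=\Phi^{-1}\,{}^tX\,\Phi$, where $\Phi$ is block diagonal with blocks
$$S_i\otimes X_{t_i}\qquad\text{and}\qquad\begin{pmatrix}0&I\\ \mu_jI&0\end{pmatrix}\otimes1.$$
Here $t_i\in\bar H$, and $S_i$ is the identity matrix ($\delta_i=1$) or the standard skew matrix ($\delta_i=-1$). The conditions imposed in [BK] say that, for some $\bar g_0\in\bar G$ and $\lambda\in F^\times$,
$$\bar g_i^2t_i=\bar g_j'\bar g_j''=\bar g_0,\qquad
\delta_iQ(t_i)\chi^2(\bar g_i)=\mu_j^{-1}\chi^2(\bar g_j')=\mu_j\chi^2(\bar g_j'')=\lambda\tag{7}$$
for all $i,j$. In particular $\lambda^2=\chi^2(\bar g_0)$.

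In types B, C, D the model is $(A,*)=(R,\varphi)$, with $\lambda=1$ for $\mathfrak{so}_n$ and $\lambda=-1$ for $\mathfrak{sp}_n$. In type B, $H$ is trivial because $n$ is odd.

In type A the model is induced by the subspaces $\{X\in R_{\bar g}:\varphi(X)=-\chi(g)X\}$. It has Type $\mathrm{II}_1$ if some single has odd multiplicity, Type $\mathrm{II}_3$ if $m=0$, and Type $\mathrm{II}_2$ otherwise. In Type $\mathrm{II}_3$ their parameter $\mu$ is $\lambda$.

**Corollary 7** ([BK, Theorems 4.9 and 5.2]). *Every grading on $L$ is isomorphic either to a Type I grading or to one of these models, and not to both. Two models on $L$ are isomorphic if and only if they have the same $H,h,\beta$ and there is $a\in G$ such that:*

1. *multiplication by $\bar a$, modulo $\bar H$, carries the singles and unordered pairs of the first model to those of the second, preserving multiplicities;*
2. *if $m>0$, corresponding singles have the same $t_i$ and $\delta_i$;*
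3. *if $m=0$, the parameters $(\bar g_0,\lambda)$ of the first model become $(\bar g_0\bar a^2,\lambda\chi^2(a))$ in the second.*

*Proof.* We compute the signed datum of a model. By (7), a nonzero entry $\Phi_{ab}\in D(\bar H,\beta)$ has degree $\bar g_0(\bar u_a\bar u_b)^{-1}$, and
$$\Phi^{-1}\,{}^t\Phi=\lambda\operatorname{diag}\bigl(\chi(u_1)^{-2},\dots,\chi(u_k)^{-2}\bigr).$$
So $\varphi$ preserves $R_{\bar g}$, and $\varphi^2$ acts on it as $\chi(g)^2$. In type A, the model is therefore induced by the grading
$$A_g=\{(X,\chi(g)^{-1}\varphi(X)):X\in R_{\bar g}\}$$
on $R\times R^{\rm op}$. This grading is graded-simple because $(1,-1)$ has degree $h$.

In all types, then, $A_g$ is identified with $R_{\bar g}$ compatibly with products, and $*$ acts on it as $\chi(g)^{-1}\varphi$. Take $p=E_{11}\otimes1$. The space $pR\varphi(p)=(pRp)\Phi$ is spanned by the elements $Y_s=(E_{11}\otimes X_s)\Phi$, of degree $\bar g_0s\bar u_1^{-2}$. They satisfy $\varphi(Y_s)=\lambda\chi(u_1)^{-2}Q(s)Y_s$. Up to the shift by $u_1$, the datum is thus
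$$\kappa(g)=\#\{b:u_b\in gH\},\qquad
\varepsilon(g)=\lambda\,\chi(g)^{-1}Q(\bar g_0^{-1}\bar g)\quad(\bar g\in\bar g_0\bar H).\tag{8}$$
Its group is $H$, and its bicharacter is the pullback of $\beta$, with radical $\langle h\rangle$. So $H$, $h$ and $\beta$ are invariants.

Conversely, take any signed datum, with group $H$ and radical $\langle h\rangle$. We have $h\ne e$ exactly when $Z(A)\neq F$, that is, in type A. By regularity, $\varepsilon\chi$ descends to a function $f$ on $\bar G$. The map $s\mapsto Q(s)f(\bar cs)/f(\bar c)$ is a character of $\bar H$, so it equals $\beta(s_0,\cdot)$ for a unique $s_0$. Since $Q(s)\beta(s_0,s)=Q(s_0)Q(s_0s)$, the function $\varepsilon$ has the form (8) for exactly one pair, namely $\bar g_0=\bar cs_0$ and $\lambda=f(\bar g_0)$.

By (S2), the cosets in the support of $\kappa$ split into singles and pairs under $\bar g\mapsto\bar g_0\bar g^{-1}$. Choose representatives with $\bar g_j'\bar g_j''=\bar g_0$, and define $t_i,\delta_i,\mu_j$ by (7). Then $\delta_i=\varepsilon(g_i^2)$, so (S3) ensures that every skew block $S_i$ has even size. Hence every signed datum comes from a model.

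By (8), the shift that multiplies the cosets by $a$ replaces $(\bar g_0,\lambda)$ by $(\bar g_0\bar a^2,\lambda\chi^2(a))$. When $m>0$ and the cosets are matched by $a$, equation (7) shows that this rule is equivalent to the equality of $(t_i,\delta_i)$ for one pair of corresponding singles, and also to their equality for all. Theorem 1 completes the proof. ∎

Conditions 1–3 are the relations $\approx$ of [BK, Definitions 2.14, 4.7, 4.8], and condition 1 separates the three subtypes of Type II. In types B, C, D and $\mathrm{II}_1$, [BK] omits the condition on the $\delta_i$. It is automatic there, because $L$ fixes $\lambda$ in types B, C, D, and a single of odd multiplicity has $\delta_i=1$.

Finally, the Type II clauses of [BK] allow a second alternative, with $\gamma$ and $\mu$ inverted. This is the case $\bar a=\bar g_0^{-1}$ of Corollary 7, so it gives no further identifications.
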